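# When the Minkowski stress tensor is exact: the Casimir force on bodies in a fluid of mobile molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Minkowski-tensor formula for the van der Waals–Casimir force in a fluid is derived from statistical mechanics. The fluid consists of hard spheres carrying quantum oscillators coupled to the retarded electromagnetic field, at any fixed activity below an explicit bound. In the macroscopic limit the total mean force on a body, molecular impacts included, converges to the Minkowski surface integral with the exact permittivity of the bulk fluid. The shapes and the finite dielectric contrasts are arbitrary. Neither a uniform density nor a macroscopic stress tensor is assumed.

---

This note strengthens the result of Pitaevskii [1], obtained in reply to Raabe and Welsch [2]. His argument starts from the macroscopic stress tensor of Ref. [3]. If the fluid is in mechanical equilibrium and its density can be treated as uniform, the pressure and the electrostrictive term add up to a constant. What remains is the Minkowski tensor of Dzyaloshinskii, Lifshitz and Pitaevskii [4]. My purpose is to prove this conclusion for a molecular fluid, starting only from the Gibbs distribution.

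The macroscopic argument leaves a real gap. The density shift that it neglects [5] grows as the inverse cube of the distance from a wall, and is not small in the adsorbed layer. The free energy of that layer exceeds the Casimir energy by a factor of order (body size/molecular size)². Later derivations for a fluid [6,7] are also macroscopic. The microscopic ones known to me keep the atoms fixed [8,9] or place vacuum between the bodies [10], and the effective-medium results of Ref. [11] concern prescribed layered disorder. I know of no proof in which the intervening molecules are free to rearrange.

I use rationalized units, measure energy in units of $k_BT$, and work in a periodic box of side 1. Sums over $n$ run over all integers, with $\zeta_n=2\pi|n|k_BT/\hbar$ and $\kappa_n=\zeta_n/c$. The case $c=\infty$ is allowed. The index $n$ is often omitted. For a permittivity operator $\varepsilon\ge1$ on vector fields put

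$$K[\varepsilon]=(\varepsilon+\kappa^{-2}\,\mathrm{curl\,curl})^{-1},\qquad 0\le K\le1 .\tag{1}$$

At $\kappa=0$ this means $\mathcal P(\mathcal P\varepsilon\mathcal P)^{-1}\mathcal P$, where $\mathcal P$ projects on curl-free fields. The vacuum operator $G=K[1]$ has symbol $(\kappa^2+kk^T)/(\kappa^2+k^2)$, equal to 1 at $k=0$. The interaction free energy of two separated changes $Y,Z$ of a medium $\varepsilon$ is [12]

$$w[\varepsilon;Y,Z]=\tfrac12\sum_n\ln\det(1-\mathsf T_YK\mathsf T_ZK),\qquad \mathsf T_Y=(1+YK)^{-1}Y,\quad K=K[\varepsilon].\tag{2}$$

The bodies are compact sets $A,B$ at distance $d>0$, with boundaries of zero volume. Each is homogeneous, possibly anisotropic. Their susceptibilities $X_A,X_B$ are symmetric and lie between $0$ and $b_n$, where $\sum_nb_n<\infty$.

The molecules are hard spheres of diameter $a$ that cannot enter the bodies. A molecule at $x$ has susceptibility $\chi_n\Pi_x$, with $0\le\chi_n\le b_n$. Here $\Pi_x$ is the rank-three orthogonal projection on the fields $e\,f((\cdot-x)/a)$, $e\in\mathbb R^3$. The form factor $f\ge0$ is smooth, radial and supported in the ball of diameter 1. A Drude oscillator has $\chi_n=\omega_p^2/(\omega_0^2+\zeta_n^2)$.

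For fixed centres $\gamma$, the Gaussian integral over the oscillators and the field gives [8]

$$H(\gamma)=\tfrac12\sum_n\ln\det\big(1+\chi_n\Pi_\gamma K[1+X_A+X_B]\Pi_\gamma\big),\qquad \Pi_\gamma=\sum_{x\in\gamma}\Pi_x .\tag{3}$$

The centres are classical, with activity $z/a^3$. Apart from the constant self-energies of the bodies, the grand potential is

$$\Omega_a(A,B)=w[1;X_A,X_B]-\ln\sum_N\frac{(z/a^3)^N}{N!}\int_{\text{no overlaps}}e^{-H}\,dx_1\cdots dx_N .\tag{4}$$

Put $W_a=\Omega_a(A,B)-\Omega_a(A)-\Omega_a(B)+\Omega_a(\emptyset)$. Only the first term depends on the positions of the bodies. The total mean force on $B$ is therefore $F_a=-\nabla_BW_a$. The macroscopic limit is $a\to0$ with everything else fixed, so the packing fraction stays finite.

For a homogeneous fluid with permittivity $\varepsilon_f=1+\chi_f$, write

$$K_f=K[\varepsilon_f],\qquad Y_A=X_A-\chi_f1_A,\qquad Y_B=X_B-\chi_f1_B .$$

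Let $D^E=K_f-K[\varepsilon_f+Y_A+Y_B]$ and $D^H=-\kappa^{-2}\mathrm{curl}\,\mathrm{curl}'D^E$, with $D^H=0$ at $\kappa=0$. In these conventions the tensor of Refs. [1,4] is

$$\sigma^M_{ij}=\sum_n\Big[\varepsilon_fD^E_{ij}+D^H_{ij}-\tfrac12\delta_{ij}\big(\varepsilon_fD^E_{ll}+D^H_{ll}\big)\Big],\tag{5}$$

with the kernels taken at coinciding points.

**Theorem.** *Put $u_*=\frac32\sum_n\ln\big[1+\frac{\chi_n}{3(1+b_n)}\big]$ and $z_*=ze^{-u_*}$, and suppose that*

$$q:=z_*\Big(\frac{4\pi}{3}+\frac\pi4\sum_n\chi_n^2\Big)<1 .\tag{6}$$

*Let $\varepsilon_f(i\zeta_n)$ be the permittivity of the bulk fluid, defined in Eq. (19). Then*

$$\lim_{a\to0}W_a=W:=w[\varepsilon_f;Y_A,Y_B],\qquad \lim_{a\to0}F_{a,i}=\oint\sigma^M_{ij}\,dS_j ,\tag{7}$$

*where the surface is any smooth surface in the fluid that encloses $B$ and not $A$.*

The proof first shows that the rearrangement of the fluid around one body decouples from the other body. Homogenization then gives the limit of $W_a$, and a virial identity gives the limit of its gradient.

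Below, $|U|$ is the volume of a set, $U^r$ is its $r$-neighbourhood, and $\omega(r)=|(\partial A\cup\partial B)^r|$, which tends to 0 with $r$. The operator norm is $\|\cdot\|$ and the Schatten norms are $\|\cdot\|_j$. Constants $C$ do not depend on $a$, $n$ or the configuration. The symbol $o(1)$ refers to $a\to0$ with all other lengths fixed.

I begin with two field estimates valid for every configuration. Let $b=\max b_n$. Call a self-adjoint $\varepsilon$ *admissible* if $1\le\varepsilon\le1+b$ and it is the sum of two terms: a multiplication operator bounded by $1+b$, and an integral operator whose kernel is bounded by $Ca^{-3}$ and vanishes for $|x-y|>a$. All media below are admissible, and so are their convex combinations.

**Lemma 1.** *There is $p\in(2,3]$ such that $K[\varepsilon]$ is bounded on $L^p$, uniformly in admissible $\varepsilon$ and in $\kappa$. With $\sigma=\frac12-\frac1p$, sets $U,U'$ at distance at least $r$ satisfy*

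$$\|1_UK1_{U'}\|\le C(|U|/r^3)^\sigma ,\tag{8}$$

$$\|1_UK1_{U'}\|_2\le Cr^{-3}|U|^\sigma\qquad(r\ge8a).\tag{9}$$

*The bound (8) also holds in $\mathbb R^3$.*

*Proof.* Put $\mathcal G=(1+b)K[1+b]$, $\theta=1-\varepsilon/(1+b)$ and $R=(1-\mathcal G\theta)^{-1}$. Then $\tilde K:=(1+b)K=R\mathcal G$ and $R^*=1+\theta\tilde K$.

The symbol of $\mathcal G$ obeys the Mikhlin bounds uniformly in $\kappa$ [13]. Hence $\mathcal G$ and $\theta$ are bounded on $L^4$, and off the diagonal their kernels are at most $C|x-y|^{-3}$. On $L^2$ we have $\|\mathcal G\theta\|\le b/(1+b)$. By interpolation this norm stays below 1 on some $L^p$ with $p>2$, so $R$ and $K$ are bounded there. This is Meyers' argument [14].

Take a function $\phi$ with Lipschitz constant $2/r$ and values in $[0,1]$, equal to 1 on $U$ and to 0 on $U'^{\,r/2}$. Write $\delta Q=[\phi,Q]$. Then

$$\delta\tilde K=R\,(\delta\mathcal G)\,R^*+\tilde K\,(\delta\theta)\,\tilde K ,\qquad 1_U\tilde K1_{U'}=1_U(\delta\tilde K)1_{U'}=1_U(\delta^2\tilde K)1_{U'} .\tag{10}$$

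The kernels of $\delta\mathcal G$ and $\delta\theta$ are at most $C\min(1,|x-y|/r)\,|x-y|^{-3}$. By Young's inequality they map $L^2$ to $L^p$ with norm at most $Cr^{-3\sigma}$. Hölder's inequality gives (8).

These kernels are also at most $Cr^{-1}|x-y|^{-2}$. The convolution of $|x|^{-2}$ with itself is $O(|x|^{-1})$, which is square integrable on the box. Thus $\|\delta\mathcal G\|_4$ and $\|\delta\theta\|_4$ are at most $C/r$. The kernels of $\delta^2\mathcal G$ and $\delta^2\theta$ are at most $Cr^{-2}|x-y|^{-1}$, so their Hilbert–Schmidt norms are at most $Cr^{-2}$. Since $\delta R=R\,\delta(\mathcal G\theta)R$, each term of $\delta^2\tilde K$ contains one double commutator or two single ones. Therefore $\|1_UK1_{U'}\|_2\le Cr^{-2}$ for any sets at distance $r$.

To gain the factor $|U|^\sigma$, let $N_p(Q)$ be the $L^p$ norm of $x\mapsto(\int|Q(x,y)|^2dy)^{1/2}$. Then $N_2=\|\cdot\|_2$ and $\|1_UQ\|_2\le|U|^\sigma N_p(Q)$. Bounded maps between Lebesgue spaces extend to Hilbert-valued functions [13], so they act boundedly on these norms from the left.

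In $(\delta\tilde K)1_{U'}$, insert $1_V+1_{V^c}$ with $V=U'^{\,r/4}$ immediately to the right of each commutator.

- We have $(\delta\theta)1_V=0$, and the kernel of $(\delta\mathcal G)1_V$ is at most $Cr^{-3}$.
- The operators $1_{V^c}R^*1_{U'}$ and $1_{V^c}\tilde K1_{U'}$ have Hilbert–Schmidt norm at most $Cr^{-2}$, by the previous paragraph.

Hence $N_p((\delta\tilde K)1_{U'})\le C(r^{-3}+r^{-2-3\sigma})\le Cr^{-3}$, which proves (9). ∎

I also need the standard algebra of the determinant (2). With $K_{st}=K[\varepsilon+sY+tZ]$,

$$w[\varepsilon;Y,Z]=-\tfrac12\sum_n\int_0^1\!\!\int_0^1\mathrm{Tr}(YK_{st}ZK_{st})\,ds\,dt ,\tag{11}$$

$$w[\varepsilon;Y+Y',Z]=w[\varepsilon;Y,Z]+w[\varepsilon+Y;Y',Z].\tag{12}$$

For finite-rank susceptibilities these hold because $w$ is an alternating sum of four log-determinants. They extend by finite-rank compression, since the block of $K$ joining separated supports is Hilbert–Schmidt. They also hold without separation if $Y$ and $Y'$ have finite rank. For supports at distance at least $d/2$, Eqs. (9) and (11) give

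$$|w[\varepsilon;Y,Z]|\le C\sum_nb_n^2\,|\mathrm{supp}\,Y|^{2\sigma}.\tag{13}$$

Now consider the motion of the molecules. A Gibbs ensemble is determined by its insertion rate $\lambda(x,\gamma)$, the ratio of the weights of $\gamma\cup\{x\}$ and $\gamma$. It obeys the insertion identity [15]

$$\Big\langle\sum_{x\in\gamma}g(x,\gamma\setminus x)\Big\rangle=\int\langle\lambda(x,\gamma)\,g(x,\gamma)\rangle\,dx .$$

In our case $\lambda=0$ if the new molecule overlaps anything. Otherwise

$$\lambda=za^{-3}e^{-u},\qquad u=\tfrac12\sum_n\ln\det(1+\chi_n\Pi_xK\Pi_x),\tag{14}$$

where $K$ belongs to the medium present before the insertion. We have $K\ge\mathcal P/(1+b_n)$, and cubic symmetry gives $\Pi_x\mathcal P\Pi_x\ge\frac13\Pi_x$. Hence $u\ge u_*$. I shall also use convex combinations of two such energies. For these, the estimates below are simply averaged.

Compare two ensembles, with configurations $\gamma$ and $\gamma'$. Call the points of $S=\gamma\triangle\gamma'$ *discrepancies*. Let $\Delta_0$ support the difference of the fixed susceptibilities, and let $\Delta$ be the union of $\Delta_0$ with the spheres centred in $S$.

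On positive matrices, $\ln\det(1+\cdot)$ is 1-Lipschitz in trace norm. Also $K-K'=K(\varepsilon'-\varepsilon)K'$. So wherever the activities and walls of the two ensembles agree,

$$a^3|\lambda-\lambda'|\le z_*\Big[\#\{y\in S:|x-y|<a\}+\tfrac14\sum_n\sum_{Q=K,K'}\Big(\chi_n^2\sum_{y\in S}\|\Pi_xQ\Pi_y\|_2^2+b_n^2\|\Pi_xQ1_{\Delta_0}\|_2^2\Big)\Big].\tag{15}$$

Note that $a^{-3}\int_U\Pi_x\,dx\le\frac\pi61_{U^{a/2}}$ and $\|Q\Pi_y\|_2^2\le3$. It follows that *one discrepancy contributes at most $q$ to $\int|\lambda-\lambda'|\,dx$*. This is the meaning of condition (6), which is of Dobrushin's type.

To use it, I take the birth-and-death coupling of Ref. [16]. Molecules die at rate 1, and common molecules die together. They are born jointly at rate $\min(\lambda,\lambda')$, and singly at the excess rate. The total birth rate is bounded, so the pair has a stationary law. Its marginals are the two Gibbs ensembles, by detailed balance. Stationarity of the number of discrepancies in $U$ gives

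$$m(U):=\langle\#(S\cap U)\rangle=\int_U\langle|\lambda-\lambda'|\rangle\,dx .\tag{16}$$

**Lemma 2.** *Let the fixed susceptibilities of two ensembles differ only within $a$ of a set $A_0$, and their walls and activities only within $2a$ of it. If $10a\le\rho\le\rho'<\mathrm{dist}(U,A_0)$, then*

$$m(U)\le q\,m(U^\rho)+C(a/\rho)^{6\sigma}m(U^{\rho'})+C\rho'^{-6}\min\big(|U^{a/2}|,\langle|\Delta|\rangle\big)^{2\sigma}.\tag{17}$$

*The mean number $N(\ell)$ of discrepancies farther than $\ell$ from $A_0$ satisfies*

$$N(\ell)\le C\ell^{-6}\langle|\Delta|\rangle^{2\sigma}+o(1).\tag{18}$$

*Proof.* Insert (15) in (16), and sort the discrepancies by their distance from $U$. Those within $\rho$ contribute at most $q$ each. Those between $\rho$ and $\rho'$ contribute at most $C(a/\rho)^{6\sigma}$ each, by (8). The projections $\Pi_y$ of the remaining ones sum to at most twice the indicator of their spheres. These and $\Delta_0$ are covered by (9), with the volume factor on either side, and by Jensen's inequality. This proves (17).

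When $\rho=\rho'$ the middle class is empty, so

$$N(\ell)\le qN(\ell-\rho)+C\rho^{-6}\langle|\Delta|\rangle^{2\sigma}.$$

Iterate with $\rho_j=\ell/(4j^2)$ for as long as $\rho_j\ge10a$. The steps sum to less than $\ell/2$, and $\sum_jq^jj^{12}<\infty$. The number $J$ of steps is of order $(\ell/a)^{1/2}$, so the remainder $Ca^{-3}q^J$ tends to zero. ∎

Thus a body rearranges, on average, only a bounded number of the $O(a^{-3})$ distant molecules. This is the microscopic counterpart of the small density shift of Ref. [1].

I next define the bulk fluid. Let $\lambda_\infty$ be the rate (14) in $\mathbb R^3$, with $a=1$ and all $\kappa_n=0$. By (8) and (15), removing all matter farther than $La$ from $x$ changes $u$ by at most $CL^{-6\sigma}$. For the finite cluster that remains, the matrices $\Pi_yG\Pi_{y'}$ converge uniformly, as $a\to0$, to their electrostatic values in $\mathbb R^3$. Hence at distances greater than $La$ from fixed matter, $a^3\lambda$ differs from the rescaled $\lambda_\infty$ by at most $CL^{-6\sigma}+o(1)$, uniformly in the configuration.

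The rates are bounded, so the rescaled pure fluids have a limit point under local convergence [15]. This limit is stationary, and by the uniform approximation it satisfies the insertion identity with $\lambda_\infty$. So do its ergodic components, because a translation-invariant event is determined by the configuration outside any bounded set. Let $\Gamma$ be distributed according to one such component.

On stationary square-integrable fields, $\varepsilon_\Gamma=1+\chi_n\Pi_\Gamma$ is self-adjoint and lies between $1$ and $1+\chi_n$. For each vector $e$, the Lax–Milgram lemma gives a unique stationary curl-free field $E_e$ with mean $e$ and $\mathrm{div}(\varepsilon_\Gamma E_e)=0$. Define

$$\varepsilon_f(i\zeta_n)\,e=\langle\varepsilon_\Gamma E_e\rangle .\tag{19}$$

This is the ratio of mean displacement to mean field, with all local-field and correlation effects included.

**Lemma 3.** *Let $U$ be a fixed compact set with boundary of zero volume, filled by the fluid up to a layer of thickness $O(a)$. Let $\mathsf T_a$ be the scattering operator in vacuum of the molecules in $U$, with any molecules within $a$ of $U$ optionally included. Then $\mathsf T_a$ converges weakly, in probability, to the scattering operator of the susceptibility $\chi_f1_U$. The permittivity (19) is a scalar and does not depend on the choice of $\Gamma$.*

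*Proof.* Let $\Lambda$ be the fluid region with layers of width $2a$ removed along $\partial A$, $\partial B$ and the faces of the box. Condition $\gamma$ and $a\Gamma$ on their points outside $\Lambda$, and couple them inside as in (16).

Farther than $La$ from the boundary of $\Lambda$, both rates equal $a^{-3}\lambda_\infty$ of the inner configurations, up to $a^{-3}(CL^{-6\sigma}+o(1))$. The rest of $\Lambda$ has volume $o(1)$. Each discrepancy contributes at most $q$, so

$$(1-q)\,a^3m(\Lambda)\le CL^{-6\sigma}+o(1).$$

Since $L$ is arbitrary, the two media differ in $U$ on a set whose mean volume tends to zero. This holds uniformly over the ensembles used below. Along subsequences we may assume that the volume tends to zero almost surely.

The rest is the method of oscillating test functions [17]. For a smooth incident field $E_0$, put $P=\mathsf T_aE_0$ and $E=E_0-GP$, so that $E+P=\varepsilon E$. The fields $E$, $P$ and $\mathrm{curl}\,E$ are bounded in $L^2$, and $\mathrm{div}(E+P)=\mathrm{div}\,E_0$. Let $\bar E,\bar P$ be weak limits.

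Put $E_e^a=E_e(\cdot/a)$. By the ergodic theorem, $E^a_e\rightharpoonup e$ and $\varepsilon_{a\Gamma}E^a_e\rightharpoonup\varepsilon_fe$, and $|E^a_e|^2$ is uniformly integrable. Take a smooth $\phi$ supported in the interior of $U$, away from the faces of the box. The div-curl lemma [17] gives

$$\int\phi\,E^a_e\cdot\varepsilon E\to\int\phi\,e\cdot(\bar E+\bar P),\qquad \int\phi\,(\varepsilon_{a\Gamma}E^a_e)\cdot E\to\int\phi\,\varepsilon_fe\cdot\bar E .$$

The left sides differ by a term containing $[\varepsilon,\phi]=O(a)$ and a term supported where the media differ. Both tend to zero. Hence $\bar P=\chi_f1_U\bar E$. Together with $\bar E=E_0-G\bar P$ this determines the limit. The operators $\mathsf T_a$ are uniformly bounded, so weak convergence follows.

Apply this to the pure fluid. Its scattering operator has only one limit, and that limit determines $\chi_f$. So every stationary ergodic $\Gamma$ with rate $\lambda_\infty$ gives the same $\varepsilon_f$. A rotated $\Gamma$ is again such a process, so $\varepsilon_f$ is a scalar. ∎

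The main difficulty is that the four terms of $W_a$ are each of order $a^{-3}$. I handle it by treating the fluid that a body displaces as another possible *content* of the same cavity.

Let $O=\{x:\mathrm{dist}(x,A\cup B)>a/2\}$. The content $\alpha$ of the first cavity is one of three things: the body $A$, nothing (written $0$), or a frozen configuration $\xi$ with centres in $A^{a/2}$. It has a susceptibility $X_\alpha$. It also casts a *shadow*, the part of $O$ that its hard cores forbid. Likewise $\beta$ is $B$, $0$ or a configuration $\eta$.

Let $\mathcal E_{\alpha\beta}(\gamma)$ be $w[1;X_\alpha,X_\beta]$ plus the energy (3) in the presence of these contents. Let $Z(\alpha,\beta)$ be the corresponding partition function of the molecules in $O$. Define

$$I(\alpha,\beta)=-\ln\frac{Z(\alpha,\beta)\,Z(0,0)}{Z(\alpha,0)\,Z(0,\beta)},\qquad w_{\alpha\beta}(\gamma)=w[1+\chi\Pi_\gamma;X_\alpha,X_\beta].\tag{20}$$

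Then $w_{\alpha\beta}=\mathcal E_{\alpha\beta}-\mathcal E_{\alpha0}-\mathcal E_{0\beta}+\mathcal E_{00}$, and $|w_{\alpha\beta}|\le C$ by (13).

**Lemma 4.** *Let $\langle\cdot\rangle_t$ be the ensemble with both shadows and energy $(1-t)\mathcal E_{\alpha0}+t\,\mathcal E_{\alpha\beta}$. Uniformly in the contents,*

$$I(\alpha,\beta)=\int_0^1\langle w_{\alpha\beta}\rangle_t\,dt+o(1).\tag{21}$$

*Proof.* Insert $\beta$ in two stages. First multiply the activity in its shadow by $1-t$, with $t$ going from 0 to 1. Then interpolate the energy as stated. Do this once with content $\alpha$, calling the configuration $\gamma$, and once with content $0$, calling it $\gamma'$. Couple the two ensembles at each $t$.

Differentiate $\ln Z$, using the insertion identity in the first stage. This gives

$$I=\int_0^1dt\int_{\text{shadow of }\beta}\frac{\langle\lambda-\lambda'\rangle}{1-t}\,dx+\int_0^1dt\,\big\langle w_{\alpha\beta}(\gamma)+\Phi(\gamma)-\Phi(\gamma')\big\rangle ,$$

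where $\Phi=\mathcal E_{0\beta}-\mathcal E_{00}$.

Let $M(\ell)$ be the integral (16) over $\{x\in O:\mathrm{dist}(x,B)\le\ell\}$. In the first stage, omit the common factor $1-t$ from the rates when forming it. Then $M(\ell)$ bounds both the number of discrepancies in this layer and the shadow integral. It is bounded in turn by the right side of (17).

Take $A_0=A$, $\rho=\ell\le d/16$ and $\rho'=d/4$. By (18), $M(2\ell)$ and $m(U^{\rho'})$ are bounded. So $\bar M(\ell)=\limsup_{a\to0}\sup_{\alpha,\beta,t}M(\ell)$ is finite and satisfies

$$\bar M(\ell)\le q\,\bar M(2\ell)+C\omega(2\ell)^{2\sigma}.$$

Since $\bar M$ is monotone and $q<1$, we get $\bar M(0^+)=0$. The first term of $I$ is therefore $o(1)$.

Next, $\Phi(\gamma)-\Phi(\gamma')=w[1+\chi\Pi_{\gamma'};\chi(\Pi_\gamma-\Pi_{\gamma'}),X_\beta]$. By (11), its modulus is at most an average over $s,t$ of

$$\tfrac12\sum_nb_n^2\sum_{y\in S}\|1_{B^a}K_{st}\Pi_y\|_2^2 .$$

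The discrepancies fall into three groups.

- Those within $\ell$ of $B$ contribute at most $CM(\ell)$ on average.
- Those farther than $\ell$ from both bodies contribute at most $C(a/\ell)^{6\sigma}N(\ell)=o(1)$, by (8) and (18).
- Those within $\ell$ of $A$, however numerous, contribute at most $C\omega(2\ell)^{2\sigma}$, by (9).

Let $a\to0$ and then $\ell\to0$. ∎

We can now find the limit of $W_a$. Include the activities, hard cores and internal energies of frozen configurations in the measures $d\xi$ and $d\eta$. Then

$$e^{-\Omega_a(A,B)}=Z(A,B),\qquad e^{-\Omega_a(A)}=\int Z(A,\eta)\,d\eta,$$

$$e^{-\Omega_a(B)}=\int Z(\xi,B)\,d\xi,\qquad e^{-\Omega_a(\emptyset)}=\iint Z(\xi,\eta)\,d\xi\,d\eta .$$

Draw $\xi$ and $\eta$ independently, with laws proportional to $Z(\xi,0)\,d\xi$ and $Z(0,\eta)\,d\eta$. All bulk and surface free energies then cancel exactly:

$$e^{-W_a}=\frac{e^{-I(A,B)}\,\langle e^{-I(\xi,\eta)}\rangle}{\langle e^{-I(A,\eta)}\rangle\,\langle e^{-I(\xi,B)}\rangle}.\tag{22}$$

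The law of $\xi$ is that of the molecules in $A^{a/2}$ when the fluid fills everything except an empty cavity $B$. So Lemma 3 applies to $\xi$, and in the same way to $\eta$. It also applies to $\gamma$ in (21).

To pass to the limit in $w_{\alpha\beta}$, remove the molecules of $\gamma$ within $\ell$ of the bodies. (A fictitious vacuum layer is also used in Ref. [7].) By (12), a change $Y$ near $A$ alters $w_{\alpha\beta}$ by

$$w[\varepsilon+X_\alpha;Y,X_\beta]-w[\varepsilon;Y,X_\beta].$$

By (13) this is at most $C\omega(2\ell)^{2\sigma}$. The same bound holds near $B$, and for the limiting homogeneous media.

The three pieces $\alpha$, $\beta$ and the remaining fluid $\gamma_\ell$ now lie in fixed disjoint compact sets. For any collection of them put $\Theta=\ln\det(1+\mathbb TG_{\rm off})$. Here $\mathbb T$ is the block-diagonal operator formed from their vacuum scattering operators, and $G_{\rm off}$ is the part of $G$ joining different sets. Then

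$$w_{\alpha\beta}(\gamma_\ell)=\tfrac12\sum_n\big[\Theta(\alpha,\gamma_\ell,\beta)-\Theta(\alpha,\gamma_\ell)-\Theta(\gamma_\ell,\beta)\big].$$

The operator $G_{\rm off}$ is the restriction of a fixed smooth kernel, so it factors as $C_1C_2$ with both factors Hilbert–Schmidt. Weak convergence of $\mathbb T$ implies convergence of $C_2\mathbb TC_1$ in trace norm, and hence of $\Theta$. The sum over $n$ is dominated by $C\sum b_n^2$.

Letting $a\to0$ and then $\ell\to0$, we find that $w_{\alpha\beta}$ converges in probability to

$$\bar w(\alpha,\beta)=w\big[1+\chi_f1_{(A\cup B)^c};\bar X_\alpha,\bar X_\beta\big].$$

Here $\bar X$ is the susceptibility of the body for a solid content. It is $\chi_f1_A$ or $\chi_f1_B$ for a frozen fluid content, which I denote by $f$.

By Lemma 4, $I$ is bounded and has the same limit. Equation (22) therefore gives

$$W_a\to\bar w(A,B)-\bar w(A,f)-\bar w(f,B)+\bar w(f,f).$$

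By (12) the right side equals $w[\varepsilon_f;Y_A,Y_B]$. This proves the first half of (7).

Convergence of energies does not by itself exclude oscillations of the force on the molecular scale. To exclude them, fix a unit vector $e$ and a smooth field $v$ parallel to it. Let $v=0$ within $d/2$ of $A$, and $v=e$ farther than $3d/4$ from $A$. Move $B$ along $e$, and change variables in (4) by the flow of $v$. The wall constraints are unchanged, and differentiation gives the virial identity

$$F_a\cdot e=\Big\langle\sum_{y\in\gamma}\mathrm{div}\,v(y)+\tfrac12\sum_{y\in\gamma}\oint_{|x-y|=a}\lambda(x,\gamma)\,\frac{x-y}{a}\cdot\big(v(x)-v(y)\big)\,dS-\dot{\mathcal E}_{AB}\Big\rangle .\tag{23}$$

The three terms are the kinetic, collisional and electromagnetic contributions.

To compute the last one, put $\mathcal L=v\cdot\nabla+\frac12\mathrm{div}\,v$. Conjugation by the unitary $e^{t\mathcal L}$ returns the bodies to their places. Let $X$ be the total susceptibility and $\mathsf T=(1+XG)^{-1}X$. Then

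$$\dot{\mathcal E}_{AB}=\tfrac12\sum_n\Big[\mathrm{Tr}(\mathsf T\dot G)+\chi_n\sum_{y\in\gamma}\mathrm{Tr}(KM_y)\Big],\qquad \dot G=[\mathcal L,G],\quad M_y=[\mathcal L-v(y)\cdot\nabla,\Pi_y].\tag{24}$$

Each $M_y$ is uniformly bounded, has rank at most six, and is supported in its molecule. It vanishes unless that molecule meets the shell where $v$ varies.

The operator $\dot G$ is uniformly bounded, because $|k+k'|\,|G(k)-G(k')|\le C|k-k'|$ and $v$ is smooth. Its blocks within a neighbourhood of a single body vanish, and its block between the bodies is smooth. So the trace in (24) exists.

Now couple the ensemble with $A$ to the ensemble with $A+h$, where $|h|\le\ell\le d/32$. Take $A_0=A\cup(A+h)$. The set $\Delta$ lies in $(\partial A)^{3\ell}$, apart from the spheres counted by $N(\ell)$. By (18) these have total mean volume $o(1)$, so $\langle|\Delta|\rangle\le\omega(3\ell)+o(1)$.

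Let $n_S$ count the discrepancies farther than $d/8$ from $A$, which I call *distant*. A second use of (18) gives $\langle n_S\rangle\le C\omega(3\ell)^{2\sigma}+o(1)$. I claim that the values of the bracket in (23) for the two systems differ by at most

$$C\big(n_S+|\Delta|^{2\sigma}\big).\tag{25}$$

*Kinetic term.* Each distant discrepancy changes it by $O(1)$, and the others do not enter.

*Collisional term.* A discrepancy's own sphere contributes $O(1)$. On the spheres of the common molecules, use the measure $\tau=a^{-2}dS$. It gives bounded mass to every ball of radius $a$, so $\int\Pi_x\,d\tau$ is bounded and supported near the shell. Integrating (15) against $\tau$ and using (9) gives (25).

*The terms $M_y$.* The discrepancies' own terms give $O(n_S)$. The common terms give $\mathrm{Tr}\,[K(X'-X)K'\sum_yM_y]$. Each distant discrepancy contributes $O(b_n)$ to this trace. The rest of $X'-X$ contributes $O(b_n|\Delta|^{2\sigma})$, by (9).

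*The term $\dot G$.* With $Q=1-XK$ and $Q'=1-X'K'$, we have $\mathsf T-\mathsf T'=Q(X-X')Q'^*$. The difference is therefore $\mathrm{Tr}[(X-X')Q'^*\dot GQ]$. Each distant discrepancy again contributes $O(b_n)$.

The rest of $X-X'$ is supported on a set $\Delta_1\subset\Delta$ near $A$. Choose a smooth $\psi$ equal to 1 within $d/4$ of $A$ and to 0 beyond $3d/8$. Since $v$ vanishes near the support of $\psi$, the operator $\dot G$ equals $(1-\psi)\dot G(1-\psi)$ plus a uniformly smooth kernel.

For the first part, use $\|(1-\psi)Q1_{\Delta_1}\|_2\le C|\Delta|^\sigma$, which follows from (9), and the same bound for $Q'$. Expand the smooth part in an absolutely convergent double Fourier series. Every plane wave $g$ satisfies $\|1_{\Delta_1}Q^*g\|_{L^2}\le C|\Delta|^\sigma$, because $Q^*$ is bounded on $L^p$. Thus

$$\|1_{\Delta_1}Q'^*\dot GQ1_{\Delta_1}\|_1\le C|\Delta|^{2\sigma}.$$

Summation over $n$ completes the proof of (25).

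Averaging (25), we see that displacing $A$ by at most $\ell$ changes $F_a\cdot e$ by at most $C\omega(3\ell)^{2\sigma}+o(1)$, uniformly in the displacement. By translation invariance the same holds for displacements of $B$. So $F_a\cdot e$ equals, within this error, the difference quotient of $-W_a$ over the step $\ell e$. Letting $a\to0$ and then $\ell\to0$ gives $F_a\to-\nabla_BW$.

It remains to identify this limit with the Minkowski integral. The identity is known [18], and the derivation is short. Let $\mathsf T$ now be the joint scattering operator of $Y_A+Y_B$ in the homogeneous fluid, so that $D^E=K_f\mathsf TK_f$. Differentiation of the determinant gives

$$-\partial_{B,i}W=-\sum_n\mathrm{Tr}\big(\mathsf T_{AB}\,\partial_iK_f^{BA}\big).\tag{26}$$

For a polarization $P=P_A+P_B$, put $E=-K_fP$ and $\mathcal H=\kappa^{-1}\mathrm{curl}\,E$, with $\mathcal H=0$ at $\kappa=0$. Maxwell's equations give

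$$\partial_j\Big[\varepsilon_fE_iE_j-\mathcal H_i\mathcal H_j-\tfrac12\delta_{ij}\big(\varepsilon_fE^2-\mathcal H^2\big)\Big]=-E_i\,\mathrm{div}P+(P\times\mathrm{curl}\,E)_i .$$

The flux around $B$ is therefore

$$\int P_{B,j}\,\partial_iE_j=-(P_B,\partial_iK_fP_A),$$

since the self-term vanishes by antisymmetry. Replacing $P\otimes P$ by $\mathsf T$ and summing over $n$ turns the flux into $\oint\sigma^M_{ij}\,dS_j$ and the right side into (26). The theorem is proved. ∎

Finally, the theorem gives a microscopic test of the vacuum-form tensor proposed in Ref. [2]. For $c=\infty$, that tensor gives each Matsubara term of (5) divided by $\varepsilon_f(i\zeta_n)$. Let $\varphi=\langle e\cdot\Pi_\Gamma e\rangle$, which is positive at nonzero density. The Cauchy–Schwarz inequality applied to (19) gives

$$\varepsilon_f\ge\Big(1-\frac{\varphi\chi_n}{1+\chi_n}\Big)^{-1}>1\qquad(\chi_n>0).$$

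So when all $\chi_n>0$, and the Matsubara terms of the force share a sign and do not all vanish, the vacuum-form tensor strictly underestimates the total equilibrium force. This confirms the objection of Ref. [1], without relying on the tensor of Ref. [3].

The result holds to all orders in density and polarizability within the range (6). That condition is sufficient, and I do not claim that it is necessary. It describes a gas at finite density. Dense liquids, the critical region and bodies with infinite static permittivity are not covered, and no rate of convergence is obtained.
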